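# Exact Subdiffusion Law and Cutting Crossover for Interacting Flux Lines in the Layered London Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the Langevin motion of a vortex pancake in an infinitely thick, clean system of interacting flux lines. For unbreakable lines we prove that its mean-square displacement never exceeds $l\sqrt{8Dt/\pi}+l^2$, where $D$ is the bare diffusion constant and $l$ is the rms offset between adjacent pancakes. This bound holds at every temperature and field and survives the thermodynamic limit, and its leading coefficient is optimal. For any number of lines in a periodic cell we show that the exponent is exactly $1/2$, and we express the amplitude through two equilibrium quantities. When the lines cut and reconnect at a small rate $\Gamma$, we obtain the whole crossover to ordinary diffusion in closed form. It occurs at a time proportional to $\Gamma^{-2/3}$ and follows a universal function built from the zeros of the Airy function. No expansion in the interaction is made.

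## I. Introduction

How a single vortex moves through a dense assembly of flux lines is a long-standing question. For an isolated harmonic line, the mean-square displacement of a point on the line grows as $t^{1/2}$ [1]. In their simulation of first-order melting in a layered London model for YBa$_2$Cu$_3$O$_{7-\delta}$, Ryu and Stroud [2] found approximately the same power in the dense liquid, using 64 lines and 16 layers. They also suggested that line cutting, which their dynamics omitted, would restore ordinary diffusion through a smooth crossover. Later simulations have again found the $t^{1/2}$ regime [3] and have incorporated cutting [4].

Analytical work on the interacting system has relied on approximations. The boson mapping [5] addresses the statics. Hydrodynamic [6] and Gaussian kinetic [7] theories describe collective modes, and Ref. [7] leaves the renormalized motion of a tagged line as an open question. Other work points to much stronger effects of the interaction. These include confinement of the internal modes of a line [8], a topological glass [9], and logarithmically slow motion when crossing is forbidden [10]. For polymers that break and recombine, simulations and a scaling argument give a diffusion constant proportional to the cube root of the breaking rate [11].

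We know of no proof of the $t^{1/2}$ law for interacting lines, and no calculation of the crossover proposed in Ref. [2]. In this paper we provide both. We also prove upper bounds that hold at all times and for all system sizes. One issue remains unresolved: our lower bound on the amplitude of the $t^{1/2}$ law depends on the size of the periodic cell.

Section II defines the model and the quantities to be calculated. Section III contains the results and their proofs, and Section IV discusses their scope.

## II. Model

### A. Hamiltonian

We consider $N\ge2$ lines at areal density $n_B$, crossing layers $k\in\mathbb Z$. The cell has a lattice of periods $\Lambda_0$ that is symmetric under reflection of each axis. Pancake positions ${\bf r}_{i,k}\in\mathbb R^2$ are not folded back into the cell. We write

$$x_k=({\bf r}_{1,k},\dots,{\bf r}_{N,k}),\qquad \Delta_k=x_{k+1}-x_k,\qquad y_k=x_k \bmod \Lambda,\qquad \Lambda=\Lambda_0^N .$$

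In units of $k_BT$, the energy is

$$H=\sum_k\,[W(x_k)+{\cal V}(\Delta_k)],\tag{1}$$

$$W(x_k)=\sum_{i<j}\sum_{w\in\Lambda_0}U({\bf r}_{i,k}-{\bf r}_{j,k}+w),\qquad {\cal V}(\Delta_k)=\sum_iV({\bf r}_{i,k+1}-{\bf r}_{i,k}).$$

Both potentials are radial and nonnegative. We take $U$ Lipschitz, with $U$ and $\nabla U$ decaying exponentially. We take $V$ locally Lipschitz, with at least linear growth and $|\nabla V|^2\le C(1+V)$. These conditions admit the quadratic-to-linear Josephson coupling of Ref. [2], up to an additive constant. They also admit its repulsion $K_0(r/\lambda_{ab})$, of any strength, once this is capped inside a core of arbitrarily small radius.

By the Perron–Frobenius theorem, there are a number $Z_N$ and a positive periodic $C^1$ function $\Psi$ such that

$$P(x,x')=\frac{e^{-{\cal V}(x'-x)-W(x')}\,\Psi(x')}{Z_N\Psi(x)}\tag{2}$$

is a probability density in $x'$. The equilibrium state $\langle\cdot\rangle$ of the infinite stack is the reversible Markov chain with kernel $P$, in which $y_0$ has density proportional to $\Psi^2e^{-W}$. Configurations that differ by a common shift in $\Lambda$ are identified. On the torus, $P$ is bounded above and away from zero, so its iterates converge uniformly and exponentially fast. We call this property *mixing*.

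A function is *local* if it depends on finitely many layers. We write $h_k$ for the translate of $h$ by $k$ layers, and ${\cal F}_I$ for the $\sigma$-algebra of the layers in $I$. For local square-integrable functions, put $\langle\!\langle f,h\rangle\!\rangle=\sum_k{\rm Cov}(f,h_k)$.

For a compactly supported, piecewise continuous profile $\psi(z)$ and a length $L$, put $\psi_k=\psi((k+\frac12)/L)$. Mixing gives

$$L^{-1}\,{\rm Var}\sum_k\psi_kh_k\to\langle\!\langle h,h\rangle\!\rangle\int\psi^2\,dz\qquad(L\to\infty).\tag{3}$$

It also gives $\langle\!\langle h,h\rangle\!\rangle\le Cn\langle h^2\rangle$ when $h$ depends on $n$ consecutive layers. Unspecified constants $C$ may depend on $N$.

### B. Langevin Dynamics and Line Cutting

The pancakes obey

$$dx_k=-D\,\nabla_kH\,dt+\sqrt{2D}\,dB_k ,\tag{4}$$

with independent Brownian motions $B_k$. In the notation of Ref. [2], $D=k_BT/\eta d$. We set $D=1$ in the proofs.

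A reconnection $T_{b,\alpha}$ acts between layers $b$ and $b+1$. It is labeled by $\alpha=(i,j,w)$, with $i<j$ and $w\in\Lambda_0$, and makes the replacement

$$({\bf r}_{i,k},{\bf r}_{j,k})\to({\bf r}_{j,k}+w,\ {\bf r}_{i,k}-w).$$

This is applied to all $k>b$ if $b\ge0$, and to all $k\le b$ if $b<0$. The labels therefore stay attached to the pancakes of layer 0.

The move has rate $\Gamma c_{b,\alpha}$, where $c_{b,\alpha}$ depends only on layers $b$ and $b+1$. The rule must obey detailed balance, respect the periodicity, and treat all bonds and all pairs alike. At each bond, the $c_{b,\alpha}$ involving any one line sum to at most 1. We put $c^{ij}_b=\sum_wc_{b,(i,j,w)}$ and assume $\bar c=\langle c_b^{ij}\rangle>0$. Unbreakable lines correspond to $\Gamma=0$.

The dynamics of the infinite stack is the stationary reversible process whose Dirichlet form is the closure of ${\cal E}_0+{\cal E}_1$, where

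$${\cal E}_0(f)=\sum_k\langle|\nabla_kf|^2\rangle,\qquad {\cal E}_1(f)=\frac\Gamma2\sum_{b,\alpha}\langle c_{b,\alpha}\,(f\circ T_{b,\alpha}-f)^2\rangle .$$

These forms are defined on the class ${\cal C}$ of smooth local functions with bounded gradient. The generator is denoted by ${\cal L}$.

### C. Calculated Quantities

We want to determine

$$R^2(t)=\langle|{\bf r}_{1,0}(t)-{\bf r}_{1,0}(0)|^2\rangle .$$

We also use $l^2=\langle|{\bf r}_{1,1}-{\bf r}_{1,0}|^2\rangle$. Thus $l=l_Ta_B$, where $l_T$ is the wandering length measured in Ref. [2] and $a_B=n_B^{-1/2}$.

Let $v\in\mathbb R^{2N}$ be a unit vector whose nonzero components $v_1,\dots,v_N$ all refer to one axis. Define

$$Q(t)=\langle[v\cdot(x_0(t)-x_0(0))]^2\rangle,\qquad \delta_k=v\cdot\Delta_k,\qquad s=\langle\delta_0^2\rangle .$$

We call $v$ *relative* if $\sum_iv_i=0$, and *collective* if all $v_i$ are equal. By permutation symmetry, each axis contributes $(1-1/N)Q_{\rm rel}+Q_{\rm col}/N$ to $R^2$.

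Two equilibrium quantities govern the long-time motion:

$$\sigma=\lim_{n\to\infty}\frac{\langle[v\cdot(x_n-x_0)]^2\rangle}{n},\qquad \mu=D\inf_{f\in{\cal C}}\langle|v+\bar\nabla f|^2\rangle,\qquad \bar\nabla f=\sum_k\nabla_0f_k .\tag{5}$$

The first is the wandering per layer. The second is a mobility, written in the variational form familiar from lattice gases [12]. Neither depends on $\Gamma$.

We use one standard identity for reversible processes [13]. If a linear combination $\Phi$ of coordinates moves continuously with drift $F$, then

$$\langle|\Phi(t)-\Phi(0)|^2\rangle=2t\,{\cal E}_0(\Phi)-2\int_0^t(t-t')\langle \bar F\,e^{t'{\cal L}}F\rangle\,dt' .\tag{6}$$

The integrand is nonnegative. Hence $Q$ is concave and, being nonnegative, nondecreasing.

For $\Phi=v\cdot x_0$, integration by parts gives $\langle Fg\rangle=-\langle v\cdot\nabla_0g\rangle$. Taking the Laplace transform of (6) and using the variational formula for $\langle F(\lambda-{\cal L})^{-1}F\rangle$, we obtain

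$$K(\lambda)\equiv\frac{\lambda^2}{2}\int_0^\infty e^{-\lambda t}Q(t)\,dt=\inf_{g\in{\cal C}}\left\{{\cal E}_0(v\cdot x_0+g)+{\cal E}_1(g)+\lambda\langle g^2\rangle\right\}.\tag{7}$$

## III. Analytical Results

### A. Bounds Valid at All Times and Sizes

**Theorem 1.** *For unbreakable lines and all $t\ge0$,*

$$R^2(t)\le l\sqrt{8Dt/\pi}+l^2 .\tag{8}$$

*For any $\Gamma\ge0$,*

$$R^2(t)\le 9\,l\sqrt{Dt}+13\,(\Gamma l^2D^2)^{1/3}\,t .\tag{9}$$

*Moreover, $l^2\le l_0^2\exp(n_B\int U)$, where $l_0$ is the value of $l$ for an isolated line. Both bounds are therefore uniform in $N$ at fixed density.*

*Proof. Static correlations.* Let $\eta(y_0)=\langle\delta_0|y_0\rangle$. Reversibility along the stack gives $\langle\delta_0|y_1\rangle=-\eta(y_1)$. Hence, for $k\ge1$,

$$\langle\delta_0\delta_k\rangle=-\langle\eta\,P^{k-1}\eta\rangle=-\int\rho^{k-1}\nu(d\rho),$$

where $\nu$ is a positive measure with compact support in $(-1,1)$. Summing gives

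$$\langle[v\cdot(x_k-x_0)]^2\rangle=ks-2\int\sum_{i=1}^{k-1}\frac{1-\rho^i}{1-\rho}\,\nu(d\rho)\le ks .\tag{10}$$

This is a form of Ball's Markov-type inequality [14]. The spectral density of the sequence $\delta_k$ is

$$S(q)=s+2\int\frac{\rho-\cos q}{1-2\rho\cos q+\rho^2}\,\nu(d\rho).$$

Put $\omega_q=2-2\cos q$. Since $\rho-\cos q\le(1+\rho)\omega_q/2$,

$$\frac{S(q)}{\omega_q}\le\frac s{\omega_q}+r(q),\qquad r(q)=\int\frac{(1+\rho)\,\nu(d\rho)}{1-2\rho\cos q+\rho^2}.\tag{11}$$

The average of $r$ over $q$ is $\int\nu(d\rho)/(1-\rho)$. This is at most $s/2$, because $S(0)\ge0$.

*Unbreakable lines.* The displacements $v\cdot(x_k(t)-x_k(0))$ form a stationary sequence in $k$. By (6), this sequence has a spectral density $M_t(q)\le2t$.

If $\sum_k\beta_k=0$, the finite sum $f=\sum_k\beta_k\,v\cdot x_k$ is a local function. Applying Jensen's inequality to its spectral measure under ${\cal L}$, as in Ref. [12], gives

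$$\langle|f(t)-f(0)|^2\rangle\le2\langle|f|^2\rangle\left(1-e^{-t{\cal E}_0(f)/\langle|f|^2\rangle}\right).$$

Choose $|\hat\beta|^2$ to be $\omega$ times a Fejér kernel that concentrates at $q$. For almost every $q$ we obtain

$$M_t(q)\le G(S(q)/\omega_q),\qquad G(X)=2X(1-e^{-t/X}).$$

Since $0\le G'\le2$, Eq. (11) yields

$$Q(t)\le s+\int_{-\pi}^\pi\frac{dq}{2\pi}\,G(s/\omega_q)=s+2t\int_{-\pi}^\pi\frac{dq}{2\pi}(1+\cos q)\,e^{-t\omega_q/s}\le s+2\sqrt{st/\pi}.$$

The equality is an integration by parts. The last step substitutes $p=2\sin(q/2)$, for which $\omega_q=p^2$ and $(1+\cos q)\,dq\le2\,dp$. Adding the two coordinates of line 1, whose values of $s$ sum to $l^2$, proves (8).

*Lines that reconnect.* Let $v$ be a coordinate of line 1, and take $g=n^{-1}\sum_{k=0}^{n-1}v\cdot(x_k-x_0)$ in (7). Then ${\cal E}_0(v\cdot x_0+g)=1/n$, and (10) gives $\langle g^2\rangle\le(n-1)s/2$.

Only reconnections of line 1 at $n-1$ bonds change $g$. Detailed balance therefore gives ${\cal E}_1(g)\le2\Gamma(n-1)\langle g^2\rangle$. With $n=\lceil\min\{(\lambda s)^{-1/2},(\Gamma s)^{-1/3}\}\rceil$ we find

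$$K(\lambda)\le\tfrac32\sqrt{\lambda s}+2(\Gamma s)^{1/3}.$$

Concavity gives $Q(t')\ge Q(t)\min(t'/t,1)$, so $Q(t)\le4tK(1/t)$. Adding the two coordinates proves (9).

*The bound on $l$.* The symmetric transfer operator on the torus has norm $Z_N$. Inserting the squared offset of line 1 into its kernel gives an operator of norm at least $l^2Z_N$. Deleting the repulsion between line 1 and the other lines increases this kernel, so

$$l^2Z_N\le Z_{N-1}\int|{\bf r}|^2e^{-V}d^2r .$$

Next use the top eigenfunction for $N-1$ lines, taken constant in ${\bf r}_1$, as a trial function for $N$ lines. Jensen's inequality gives $Z_N\ge Z_{N-1}\,e^{-n_B\int U}\int e^{-V}d^2r$. Dividing the two inequalities completes the proof. ∎

### B. Long-Time Law and Crossover to Diffusion

From now on $N$ and the cell are fixed, and $v$ is relative or collective. Put $\gamma=N\bar c\,\Gamma$ in the first case and $\gamma=0$ in the second. For relative $v$, $\gamma$ is $N/(N-1)$ times the mean reconnection rate per line and per bond.

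**Theorem 2.** *At every temperature and interaction strength, $0<\sigma\le s$ and $0<\mu\le D$.*

*(a) For unbreakable lines,*

$$Q(t)\sim2\sqrt{\mu\sigma t/\pi}\qquad(t\to\infty).\tag{12}$$

*(b) Let $v$ be relative and $t_c=(\sigma/\mu\gamma^2)^{1/3}$. For every $\tau>0$,*

$$\lim_{\Gamma\to0}\frac{Q(\tau t_c)}{(\mu\sigma^2/\gamma)^{1/3}}=\Theta(\tau)\equiv\kappa\tau+\sum_{n\ge1}\frac{1-e^{-a_n\tau}}{a_n^2}.\tag{13}$$

*Here the $-a_n$ are the zeros of the Airy function, and $\kappa=-{\rm Ai}'(0)/{\rm Ai}(0)\approx0.729$.*

Positivity is proved in Sec. III C. Parts (a) and (b) follow from a single limit, which is proved in Secs. III D–F.

**Proposition.** *Fix $\lambda_0>0$ and $\Gamma_0\ge0$. Let $\Gamma=\Gamma_0L^{-3}$ and $\gamma_0=\gamma L^3$. Then*

$$\lim_{L\to\infty}L\,K(\lambda_0L^{-2})=\min_uI(u),\qquad I(u)=\int\left[\mu u'^2+\sigma(\lambda_0+\gamma_0|z|)u^2\right]dz .\tag{14}$$

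*The minimum is over $u\in H^1(\mathbb R\setminus\{0\})$ with $u(0^+)-u(0^-)=1$.*

To deduce (a), set $\Gamma_0=0$. The minimizer is odd and decays exponentially, and $\min I=\frac12\sqrt{\mu\sigma\lambda_0}$. Thus $\int e^{-\lambda t}Q\,dt\sim\sqrt{\mu\sigma}\,\lambda^{-3/2}$ as $\lambda\to0$. Since $Q$ is monotone, Karamata's Tauberian theorem [15] gives (12).

To deduce (b), let $\gamma_0>0$. The minimizer is again odd. For $z>0$ it solves $\mu u''=\sigma(\lambda_0+\gamma_0z)u$, so it is proportional to ${\rm Ai}[(\sigma\gamma_0/\mu)^{1/3}(z+\lambda_0/\gamma_0)]$. Hence

$$\min I=-\tfrac12(\mu^2\sigma\gamma_0)^{1/3}\,\frac{{\rm Ai}'(\zeta)}{{\rm Ai}(\zeta)},\qquad \zeta=\lambda_0(\sigma/\mu\gamma_0^2)^{1/3}.$$

The Hadamard product for Ai, an entire function of order $3/2$, gives

$$-\frac{{\rm Ai}'(\zeta)}{{\rm Ai}(\zeta)}=\kappa+\sum_n\frac{\zeta}{a_n(\zeta+a_n)}=\zeta^2\int_0^\infty e^{-\zeta\tau}\Theta(\tau)\,d\tau .$$

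The Laplace transforms of the monotone functions on the left of (13) therefore converge to that of $\Theta$. The continuity theorem [15] gives (13).

### C. Shifts by a Period; Positivity of the Amplitude

Let $m\in\Lambda$ displace one line by a period of the cell. Let $S_k$ add $m$ to every $x_{k'}$ with $k'>k$. This map changes $\Delta_k$, but no other bond and no in-plane energy. Hence

$$\langle f\circ S_k\rangle=\langle f\,Y_k\rangle,\qquad Y_k=\exp[{\cal V}(\Delta_k)-{\cal V}(\Delta_k-m)].\tag{15}$$

Given all the $y_k$, the offsets of the individual lines at the individual bonds are independent. Each has weight $e^{-V}$ on a translate of $\Lambda_0$. By the conditions on $V$, the conditional mean of $\exp\{2[{\cal V}(\Delta_k)-{\cal V}(\Delta_k-\theta m)]\}$ is bounded for $0\le\theta\le1$. The bound, which we call $C_V$, depends only on $V$, $\Lambda_0$ and the chosen period.

In particular, $\langle Y_0|{\cal F}_{\le0}\rangle=1$ and $\langle Y_0^2|{\cal F}_{\le0}\rangle\le C_V$. The variables $Y_k-1$ are thus mutually orthogonal. By (15),

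$$\langle\!\langle a\cdot\Delta_0,\,Y_0\rangle\!\rangle=a\cdot m\qquad(a\in\mathbb R^{2N}).\tag{16}$$

The Schwarz inequality now gives $\sigma\ge(v\cdot m)^2/C_V$.

To bound $\mu$, interpolate between $S_0$ and $S_{-1}$ by adding $\theta m$ to $x_0$ and $m$ to all higher layers. The image of the equilibrium state has density

$$Y^\theta=\exp\big[W(x_0)-W(x_0-\theta m)+{\cal V}(\Delta_{-1})-{\cal V}(\Delta_{-1}-\theta m)+{\cal V}(\Delta_0)-{\cal V}(\Delta_0-(1-\theta)m)\big].$$

The field $\iota=m\int_0^1Y^\theta d\theta$ satisfies $\langle\iota\rangle=m$ and $\langle\iota\cdot\nabla_0f\rangle=\langle f(Y_{-1}-Y_0)\rangle$. The sum over translates telescopes, so $\langle\iota\cdot\bar\nabla f\rangle=0$. Therefore $v\cdot m=\langle\iota\cdot(v+\bar\nabla f)\rangle$ for every $f\in{\cal C}$. This use of a trial flow follows Thomson's principle; see Ref. [16] for lattice gases.

Let $\Omega$ be the largest change in $W$ produced by moving one pancake. Then $\langle|\iota|^2\rangle\le|m|^2e^{2\Omega}C_V^2$, and a second use of the Schwarz inequality gives

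$$\sigma\ge\frac{(v\cdot m)^2}{C_V},\qquad \mu\ge D\,\frac{(v\cdot m)^2}{|m|^2}\,\frac{e^{-2\Omega}}{C_V^2}.\tag{17}$$

Some choice of $m$ has $v\cdot m\ne0$, so both quantities are positive. The upper bounds in Theorem 2 follow from (10) and from the choice $f=0$ in (5).

### D. The Tilts Are the Only Slow Variables

Consider a compactly supported Lipschitz vector field $J$ on the configurations of a block of layers, with components $J^k$ only in the interior layers. Its divergence $\nabla^*J$ is the bounded local function defined by

$$\langle f\,\nabla^*J\rangle=\sum_k\langle J^k\cdot\nabla_kf\rangle .$$

The following lemma is a version of the Boltzmann–Gibbs principle of Brox and Rost [17].

**Lemma 1.** *Let $\Pi$ be a linear functional on local square-integrable functions. Suppose that $|\Pi(h)|\le C\langle\!\langle h,h\rangle\!\rangle^{1/2}$ and that $\Pi$ vanishes on divergences. Then $\Pi(h)=\langle\!\langle a\cdot\Delta_0,h\rangle\!\rangle$ for some $a\in\mathbb R^{2N}$.*

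*Proof.* The functionals $\langle\!\langle a\cdot\Delta_0,\cdot\rangle\!\rangle$ satisfy both hypotheses, because $\sum_k\Delta_k$ telescopes. By (16) we can subtract one of them so that $\Pi(Y_0)=0$ for each $m$ in a basis of $\Lambda$. It remains to show that $\Pi=0$. The assumed bound implies that $\Pi$ is translation invariant and vanishes on constants.

On functions of the layers $[-n,n]$, we can write $\Pi(h)=\langle A^{(n)}h\rangle$, where $A^{(n)}$ has mean zero and mean square at most $Cn$. Since $\Pi$ vanishes on divergences, the distributional gradient of $A^{(n)}$ in the interior layers is zero. Thus $A^{(n)}$ depends only on $(x_{-n},x_n)$. It follows that

$$E^{(n)}=A^{(n)}\circ S_k-A^{(n)}$$

is the same for all $-n\le k<n$.

Let $f$ be a bounded function of the layers $[-p,p]$, with $p\ge1$. By (15),

$$\langle E^{(n)}f\rangle=\Pi\big(Y_0\,f\circ S_0^{-1}-f\big),$$

which is independent of $n\ge p$. Evaluating the left side with $S_k$ instead, for $p\le k<n$, gives

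$$\langle E^{(p)}f\rangle=\Pi\big((Y_k-1)f\big)=\Pi\big((Y_0-1)(f_{-k}-\langle f\rangle)\big).$$

Average this identity over $M$ consecutive values of $k\ge p$. The argument of $\Pi$ becomes a martingale difference whose mean square is at most $C_V\,{\rm Var}(M^{-1}\sum_kf_{-k})$. This tends to zero as $M\to\infty$. Hence $E^{(p)}=0$ for every $p$ and every basis vector $m$.

Consequently, $A^{(n)}$ depends only on $(y_{-n},y_n)$. For fixed $h$, mixing makes $\langle h|y_{-n},y_n\rangle-\langle h\rangle$ exponentially small in $n$. Since the norm of $A^{(n)}$ is $O(\sqrt n)$, we conclude that $\Pi(h)=0$. ∎

We also need the optimal flow in (5). Let $j$ be $v$ minus its orthogonal projection onto the $L^2$ closure of $\{\bar\nabla f\}$. Then

$$\sum_k\langle j_k\cdot\nabla_kf\rangle=0,\qquad \langle|j|^2\rangle=\mu,\qquad \langle j\rangle=\mu v,\qquad \langle\!\langle a\cdot\Delta_0,\delta_0\rangle\!\rangle=\sigma\,a\cdot v .\tag{18}$$

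The last two identities hold because $v$ is an eigenvector of every matrix that commutes with line permutations and axis reflections. By truncation and smoothing, the first extends from ${\cal C}$ to local, locally Lipschitz functions with $f$ and $\nabla f$ in $L^2$.

The flow $j$ need not be local. Such flows are usually handled by Varadhan's method, which requires a sharp spectral gap estimate [18]. Here the Markov property along the stack will suffice. For $n\ge2$ define

$$h^{+,n}=\langle j_0|{\cal F}_{[1-n,0]}\rangle\cdot\nabla_0\ln P(x_0,x_1),\qquad h^{-,n}=\langle j_0|{\cal F}_{[0,n-1]}\rangle\cdot\nabla_0\ln P(x_0,x_{-1}).$$

**Lemma 2.** *For the block $B=[b,b+n-1]$ and $f\in{\cal C}$,*

$$\sum_{k\in B}\big\langle\langle j_k|{\cal F}_B\rangle\cdot\nabla_kf\big\rangle=-\big\langle f\,(h^{+,n}_{b+n-1}+h^{-,n}_b)\big\rangle .\tag{19}$$

*Moreover, $\langle\!\langle a\cdot\Delta_0,h^{\pm,n}\rangle\!\rangle=\pm\mu\,a\cdot v$. For each sign, $h^{\pm,n}$ converges in $L^2$ as $n\to\infty$, and the translates of $h^{\pm,n}-h^{\pm,n'}$ are mutually orthogonal.*

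*Proof.* Apply the first identity in (18) to $\langle f|{\cal F}_B\rangle$. In the interior of $B$, the gradient commutes with the conditional expectation. At each end, it also acts on the kernel $P$ that joins the block to the next layer. These two extra terms give (19).

Given $x_0$, each factor $\nabla_0\ln P(x_0,x_{\pm1})$ has mean zero and uniformly bounded mean square. Thus $h^{+,n}$ is a forward martingale difference and $h^{-,n}$ is a backward one. This gives the orthogonality, and the martingale convergence theorem gives the convergence.

Finally, take $B=[1-n,0]$ and $f=a\cdot(x_M-x_0)$ in (19), with $M>0$. The term containing $h^-$ vanishes, leaving $\langle f\,h^{+,n}\rangle=\mu\,a\cdot v$. Bonds below layer 0 are uncorrelated with $h^{+,n}$, so the stated covariance follows. The same argument with $B=[0,n-1]$ and $f=a\cdot(x_0-x_{-M})$ treats $h^{-,n}$. ∎

### E. Upper Bound in the Proposition

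We first evaluate the effect of reconnection on a linear function of the tilts. Let $v^{ij}$ be $v$ minus the vector obtained from it by exchanging lines $i$ and $j$. For collective $v$, this is zero. For relative $v$,

$$\sum_{i<j}v^{ij}=Nv,\qquad \sum_{i<j}|v^{ij}|^2=2N .\tag{20}$$

For a profile $\psi$, define $X_b^{ij}[\psi]=\sum_k\psi_k\,v^{ij}\cdot\Delta_k$. The sum runs over $k>b$ if $b\ge0$, and over $k<b$ if $b<0$. This quantity changes sign when lines $i$ and $j$ reconnect at bond $b$.

By mixing and (3), uniformly in $b\ge0$,

$$\langle c_b^{ij}(X_b^{ij})^2\rangle=\bar c\,\sigma|v^{ij}|^2L\int_{b/L}^\infty\psi^2\,dz+o(L),$$

and similarly for $b<0$. Only $O(L)$ bonds contribute, so (20) gives

$$\frac{L\Gamma}{2}\sum_{b}\sum_{i<j}\langle c_b^{ij}\,X_b^{ij}[\psi]^2\rangle\to\gamma_0\sigma\int|z|\,\psi^2\,dz .\tag{21}$$

Now let $u$ have compact support, be smooth on each closed half-line, and jump by 1 at the origin. Choose a bounded $f\in{\cal C}$ that nearly attains the infimum in (5). Put $\phi_k=u_{k-1}-u_k+{\bf 1}_{k=0}$, and use in (7) the trial function

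$$g=\sum_ku_k\delta_k+\sum_k\phi_kf_k,\qquad\text{so that}\qquad v\cdot x_0+g=\sum_k\phi_k\,(v\cdot x_k+f_k).$$

For $k\ne0$ we have $\phi_k=-u'(k/L)/L+O(L^{-2})$, while $\phi_0=O(1/L)$. Hence

$$L\,{\cal E}_0(v\cdot x_0+g)\to\langle|v+\bar\nabla f|^2\rangle\int u'^2\,dz .$$

The second sum in $g$ is uniformly bounded. Thus (3) gives $\langle g^2\rangle/L\to\sigma\int u^2$.

For the same reason, $g-g\circ T_{b,\alpha}$ equals $X_b^{ij}[u]$ plus a bounded term and the change in $u_b\delta_b$. By detailed balance, these remainders have bounded mean square when weighted by the rates. Equation (21) then gives $L{\cal E}_1(g)\to\gamma_0\sigma\int|z|u^2$. Optimizing over $f$ and $u$ proves $\limsup LK\le\min I$.

### F. Lower Bound in the Proposition

Choose $g\in{\cal C}$, depending on $L$, that attains the infimum in (7) to within $o(1/L)$. Put $\Phi=v\cdot x_0+g$. Pass to a subsequence that realizes $\liminf LK$ and along which

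$$L{\cal E}_0(\Phi)\to I_0,\qquad L{\cal E}_1(g)\to I_1,\qquad \langle g^2\rangle/L\to I_2 .$$

These limits are finite by Sec. III E. We construct an admissible profile $u$ with $I(u)\le I_0+I_1+\lambda_0I_2$.

*The profile.* By (3) and a diagonal argument, we may assume that

$$\Pi_\psi(h)=\lim L^{-1}\Big\langle g\sum_k\psi_k\,(h_k-\langle h\rangle)\Big\rangle$$

exists for every continuous compactly supported $\psi$ and every local square-integrable $h$. It obeys

$$\Pi_\psi(h)^2\le I_2\,\langle\!\langle h,h\rangle\!\rangle\int\psi^2 .$$

Hence $\Pi_\psi(\delta_0)=\sigma\int\psi u$ for some $u\in L^2(\mathbb R)$, and

$$\sigma\int u^2\le I_2 .\tag{22}$$

If $h$ is a divergence, the expression defining $\Pi_\psi(h)$ is at most $CL^{-1/2}{\cal E}_0(g)^{1/2}$. This tends to zero, since ${\cal E}_0(g)$ is bounded. Lemma 1 therefore applies to $\Pi_\psi$. Comparing the covariances in (18) and Lemma 2, we find, for each fixed $n'$,

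$$\Pi_\psi(h^{\pm,n'})=\pm\mu\int\psi u .\tag{23}$$

*The gradient term.* Fix a smooth compactly supported $\chi$ and a number $\epsilon>0$. Put

$$n=\lfloor\epsilon L\rfloor,\qquad \chi^\epsilon(z)=\epsilon^{-1}\int_{z-\epsilon}^z\chi .$$

Apply (19) to $g$, multiply by $\chi_b/n$, and sum over $b$. The result is

$$\sum_k\langle\hat J^k\cdot\nabla_kg\rangle=-\frac1n\sum_b\chi_b\,\langle g\,(h^{+,n}_{b+n-1}+h^{-,n}_b)\rangle,\tag{24}$$

where

$$\hat J^k=\frac1n\sum_{b=k-n+1}^k\chi_b\,\langle j_k|{\cal F}_{[b,b+n-1]}\rangle .$$

By martingale convergence, $\hat J^k-\chi^\epsilon_kj_k\to0$ in $L^2$, uniformly in $k$. Only $O(L)$ values of $k$ contribute, and ${\cal E}_0(\Phi)=O(1/L)$. Writing $g=\Phi-v\cdot x_0$, we see that the left side of (24) equals

$$\sum_k\chi^\epsilon_k\,\langle j_k\cdot\nabla_k\Phi\rangle-\mu\chi^\epsilon(0)+o(1).$$

On the right side, replace $h^{\pm,n}$ by $h^{\pm,n'}$ with $n'$ fixed, leaving the positions unchanged. By the orthogonality in Lemma 2, the error is at most

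$$Cn^{-1}\langle g^2\rangle^{1/2}L^{1/2}\,\|h^{\pm,n}-h^{\pm,n'}\|_2 .$$

This vanishes when $L\to\infty$ and then $n'\to\infty$. By (23), the right side of (24) therefore tends to

$$\frac\mu\epsilon\int[\chi(z)-\chi(z-\epsilon)]\,u\,dz=\mu\int(\chi^\epsilon)'u\,dz .$$

Equate the two limits, apply the Schwarz inequality with $\langle|j|^2\rangle=\mu$, and let $\epsilon\to0$. We obtain

$$\mu\Big(\chi(0)+\int\chi'u\Big)^2\le I_0\int\chi^2\qquad\text{for all }\chi .$$

Since $\mu>0$, the distributional derivative of $u$ is a unit point mass at the origin plus a square-integrable function. Thus $u$ is admissible in (14), and

$$\mu\int u'^2\le I_0 .\tag{25}$$

*The cutting term.* We may assume that $v$ is relative. If $X\circ T=-X$, detailed balance gives

$$\tfrac12\langle c\,(g-g\circ T)^2\rangle\ge\langle c\,(g-g\circ T)X\rangle-\tfrac12\langle cX^2\rangle=2\langle c\,gX\rangle-\tfrac12\langle cX^2\rangle .$$

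Use this with $X=X_b^{ij}[\psi]$, sum over all moves, and multiply by $L\Gamma$. The last term is given by (21).

In the other term we may replace $c_b^{ij}$ by $\bar c$. Indeed, $\sum_b(c_b^{ij}-\bar c)X_b^{ij}$ is a double sum of products of two centered local variables, with each index taking $O(L)$ values. By mixing, the mean of a product of four such variables decays exponentially in the larger of the two outer gaps between their positions. The double sum therefore has mean square $O(L^2)$. The error in the replacement is $O(L\Gamma\cdot L^{1/2}\cdot L)$, which tends to zero.

By (20), the remaining sum converges to $2\gamma_0\Pi_{|z|\psi}(\delta_0)$. Hence

$$I_1\ge\gamma_0\sigma\int|z|\,(2\psi u-\psi^2)\,dz .$$

Taking the supremum over $\psi$ gives $I_1\ge\gamma_0\sigma\int|z|u^2$. Together with (22) and (25), this shows that $\liminf LK\ge I(u)$. The Proposition and Theorem 2 follow. ∎

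## IV. Discussion and Conclusions

We have shown that the subdiffusion observed by Ryu and Stroud is an exact property of the layered London model. By (8), unbreakable lines have zero pancake diffusion constant in every phase, including in the thermodynamic limit. Apart from $D$, this bound involves only the wandering length, which simulations already measure. Its coefficient cannot be lowered. For $U=0$ one has $\sigma=l^2/2$ and $\mu=D$, and (12) then gives $R^2\sim l\sqrt{8Dt/\pi}$.

In a periodic cell the exponent is exactly $1/2$ at every temperature, and the interaction enters only through the product $\mu\sigma$. For an infinitely thick cell, the saturation seen below melting in Ref. [2] must therefore be a plateau, although possibly a very long one. In this geometry, melting can change the amplitude but not the asymptotic exponent. Reference [2] monitors the spread of a pancake about its time-averaged position. The mean square of that spread is $t^{-2}\int_0^t(t-t')R^2(t')\,dt'$, which is asymptotic to $\frac4{15}R^2(t)$.

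Equation (13) gives the crossover between the two kinds of liquid proposed in Ref. [2]. The scaling function behaves as $2\sqrt{\tau/\pi}$ for small $\tau$ and as $\kappa\tau$ for large $\tau$. Its linear part corresponds to the diffusion constant

$$D_{\rm eff}=\tfrac12\kappa\,(\mu^2\sigma\gamma)^{1/3}.$$

The exponent $1/3$ agrees with the scaling argument for breakable polymers [11]. The prefactor and the function $\Theta$ are, to our knowledge, new. The cutting rule enters only through its mean rate. If that rate is thermally activated, only one third of its barrier appears in $D_{\rm eff}$.

Two limits remain open. First, the lower bounds (17) deteriorate as the cell grows at fixed density. We have therefore not proved that the amplitude stays positive in the thermodynamic limit, where only Theorem 1 is established. Second, (13) is proved at fixed $t/t_c$. For $t\to\infty$ at fixed $\Gamma>0$ we have only the upper bound (9), which carries the same power of $\Gamma$. Our results concern the dynamics and do not determine the order of the melting transition or its heat of fusion.
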